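\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Sharp uniform asymptotics and a complete expansion for the coefficients of unitary moment polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hiary and Rubinstein gave an asymptotic formula for the coefficients of the Keating--Snaith moment polynomial of degree $k^2$, with uniform relative error $O(k^{-2/3}\log k)$. Their numerical data suggested $O(k^{-2})$. We prove this bound, determine the best asymptotic constant in it, and find the asymptotic size of the error for every coefficient. We also extend the formula to a complete expansion, uniform over the whole range, with a sharp remainder at every order. A suitable truncation has exponentially small relative error. The expansion holds for every polynomial whose zeros are all negative.
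\end{abstract}

\section{Introduction}

Let $A$ be a Haar distributed matrix in $U(N)$, and let $k$ be a positive integer. By a formula of Keating and Snaith~\cite{KS}, the moment $\mathbb E|\det(I-A)|^{2k}$ equals
\begin{equation}\label{eq:Pk}
P_k(N)=\prod_{j=1}^{2k-1}\Bigl(1+\frac Nj\Bigr)^{\min(j,2k-j)}=:\sum_{r=0}^{k^2}c_r(k)N^{k^2-r}.
\end{equation}
We study $c_r(k)$ as $k\to\infty$, uniformly in $r$.

It is convenient to set up the notation for any polynomial
\[
P(x)=\sum_{r=0}^nc_rx^{n-r}=c_0\prod_{i=1}^n(x+z_i),\qquad c_0>0,\quad z_i>0.
\]
Given $0<r<n$, put $s=n-r$, and let $u>0$ be the solution of $\sum_i u/(u+z_i)=s$. Write
\[
p_i=\frac u{u+z_i},\quad q_i=1-p_i,\quad U=\sum_ip_iq_i,\quad S_j=\sum_ip_i^j,\quad \rho=\max_ip_i,
\]
and define
\begin{equation}\label{eq:M}
M_r=\binom nr\Bigl(\frac rn\Bigr)^r\Bigl(\frac sn\Bigr)^s\sqrt{\frac{rs}{nU}}\;\frac{P(u)}{u^s}.
\end{equation}
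For $P=P_k$ we have $n=k^2$, and we write $c_r(k)=M_r(k)\,[1+\varepsilon_r(k)]$. The uniform asymptotic in the main theorem of Hiary and Rubinstein~\cite[Theorem 1]{HR} is
\begin{equation}\label{eq:HR}
\varepsilon_r(k)=O(k^{-2/3}\log k),\qquad 0<r<k^2.
\end{equation}
In \cite[\S6]{HR} they observe that the error appears numerically to be $O(k^{-2})$. We know of no earlier improvement of \eqref{eq:HR}.

\subsection{Results}

Throughout, let
\[
a=\log4,\qquad \delta=\min\Bigl(\frac r{k^4},\frac s{k^3}\Bigr),\qquad
\phi(u)=\frac u{12}\sum_{j=1}^\infty\frac{j(8j-u)}{(u+j)^4},\qquad C_*=\frac1{a^2}\max_{u>0}\phi(u).
\]
Numerically, $C_*\approx0.1087$. Our first theorem, whose proof is completed in section~\ref{sec:max}, determines the error in \eqref{eq:HR}.

\begin{thm}\label{thm:1}
We have $\varepsilon_r(k)=O(k^{-2})$, uniformly for $k\ge2$ and $0<r<k^2$. For all sufficiently large $k$ and all $0<r<k^2$,
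\begin{equation}\label{eq:sharp}
0<\varepsilon_r(k)<\frac{C_*}{k^2}\qquad\text{and}\qquad\varepsilon_r(k)\asymp\delta .
\end{equation}
The constant is best possible: $k^2\max_r\varepsilon_r(k)\to C_*$. Furthermore, as $k\to\infty$,
\begin{equation}\label{eq:three}
\varepsilon_r(k)\sim
\begin{cases}
\phi(u)/(ak)^2&\text{if }k^2-r=o(k^2),\\
\psi(t)/k^2&\text{if }u/k\to t\in(0,\infty),\\
r/(16k^4)&\text{if }r=o(k^2),
\end{cases}
\end{equation}
where $\psi$ is the positive elementary function given in \eqref{eq:psi}.
\end{thm}

We have not computed how large $k$ must be in \eqref{eq:sharp}, and we do not prove that the inequalities there hold for every $k\ge2$.

The lower order terms are as follows. For a power series $f(z)=bz^2/2+O(z^3)$ with $b\neq0$, put
\begin{equation}\label{eq:AL}
A_j(f)=\frac{(-1)^j(2j-1)!!}{b^j}\,[z^{2j}]\Bigl(\frac{bz^2}{2f(z)}\Bigr)^{j+1/2},\qquad
\sum_{j\ge1}L_j(f)h^j=\log\Bigl(1+\sum_{j\ge1}A_j(f)h^j\Bigr).
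\end{equation}
Here $[z^m]$ extracts a coefficient, and the second identity is formal. With $B_j$ the Bernoulli numbers, let
\begin{equation}\label{eq:E}
K(z)=\log\frac{P(ue^z)}{P(u)}-sz,\qquad
E_j=L_j(K)+\frac{B_{j+1}}{j(j+1)}\Bigl(\frac1{r^j}+\frac1{s^j}-\frac1{n^j}\Bigr).
\end{equation}

\begin{thm}\label{thm:2}
There is an absolute constant $C$ such that, for all $k\ge2$, $0<r<k^2$ and $J\ge1$,
\begin{equation}\label{eq:exp}
c_r(k)=M_r(k)\exp\bigl(E_1+\dots+E_{J-1}+\mathcal E_J\bigr),\qquad
|\mathcal E_J|\le\frac{(CJ)^J\,\delta}{k^{J-1}}\le\frac{(CJ)^J}{k^{J+1}}.
\end{equation}
In particular, a suitable $J\asymp k$ gives relative error $O(e^{-ck})$, uniformly in $r$, for some $c>0$. The first bound on $\mathcal E_J$ is best possible apart from the value of $C$: for fixed $J$ and $r=k^2-1$,
\begin{equation}\label{eq:opt}
\mathcal E_J\sim\frac{(J+1)!\,\zeta(J+1)}{(J+2)\,(ak)^{J+2}}\qquad(k\to\infty).
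\end{equation}
\end{thm}

Both theorems rest on the following result, which we prove in the next two sections through four lemmas. It needs no hypothesis on the spacing of the zeros or on the size of $U$.

\begin{thm}\label{thm:3}
There is an absolute constant $C$ such that, for every $P$ as above, all $0<r<n$ and all $J\ge1$,
\[
\Bigl|\log\frac{c_r}{M_r}-\sum_{j=1}^{J-1}E_j\Bigr|\le(CJ)^J\,\frac{S_3}{U^2}\Bigl(\frac\rho U\Bigr)^{J-1}.
\]
The same bound holds with $\sum_iq_i^3$ and $\max_iq_i$ in place of $S_3$ and $\rho$.
\end{thm}

It also yields \eqref{eq:exp} for the symplectic and even orthogonal moment polynomials; see the end of section~\ref{sec:uniform}.

\subsection{Motivation and connections to earlier work}

The polynomial $P_k$ is the random matrix model for the conjectured moment polynomial of the Riemann zeta function~\cite{CFKRS}, and this was the reason for studying its coefficients in \cite{HR}. The main term \eqref{eq:M} is due to Hiary and Rubinstein. They obtain \eqref{eq:HR} by joining two tail estimates to a saddle-point estimate modelled on the work of Moser and Wyman~\cite{MW} on Stirling numbers. The exponent $2/3$ arises at the joins. For Stirling numbers, uniform approximations containing a binomial coefficient were given by Temme~\cite{T}, and were studied further in \cite{CRT}.

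The ordinary saddle-point series proceeds in powers of $1/U$, and $U$ stays bounded at both ends of the range. We show that once Stirling's series is subtracted, the same series has the small parameter $\rho/U$, or its analogue for the $q_i$. For $P_k$ one of these is always $O(1/k)$. The proof multiplies the $p_i$ by a complex parameter, shows that the remainder vanishes to high order in that parameter, and applies Schwarz's lemma.

Several ingredients are classical. Lemma~\ref{lem:laplace} is Laplace's method, and \eqref{eq:AL} contains Perron's formula for its coefficients (see \cite{OS}). The expansion about the Poisson law in lemma~\ref{lem:poisson} is Charlier's (see \cite{R}). Barbour and Jensen~\cite{BJ} combined Poisson approximation with exponential tilting. Related recent work includes a uniform estimate for coefficients of small order in \cite[Lemma 4.1]{HS}, and a comparison of Poisson--Charlier and saddle-point expansions for Stirling numbers of the second kind in \cite{HLZ}.

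\subsection{Basic facts}

Let $X$ be a sum of independent Bernoulli variables with means $p_i$. It has mean $s$ and variance $U\le s$, and $K$ is the cumulant generating function of $X-s$. Thus
\begin{equation}\label{eq:I}
I:=\frac{c_ru^s}{P(u)}=\mathbb P(X=s)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{-is\theta}\prod_j(q_j+p_je^{i\theta})\,d\theta .
\end{equation}
Put $F=\log(\sqrt{2\pi U}\,I)$. A star will mark the corresponding quantities for $(1+x)^n$ with the same $r$, for which every $p_i$ equals $s/n$. Definition \eqref{eq:M} then says that
\begin{equation}\label{eq:FF}
\log(c_r/M_r)=F-F^*.
\end{equation}

Each $L_j(f)$ is a polynomial in $1/b$ and finitely many Taylor coefficients of $f$, and $L_j(\lambda f)=\lambda^{-j}L_j(f)$. Reversing the coefficients of $P$ exchanges $r$ with $s$ and $p_i$ with $q_i$, and replaces $K(z)$ by $K(-z)$. It leaves $c_r/M_r$ and each $E_j$ unchanged.

The letters $C$ and $c$ denote positive absolute constants, which may change from line to line. Implied constants are absolute unless a subscript indicates otherwise.

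\section{Basic asymptotics}

Let $\mathcal F$ be the class of functions $f$, holomorphic in $|z|<1/4$, for which
\[
|f(z)-bz^2/2|\le|z|^3\quad\text{with some $b$ satisfying}\quad|b-1|\le1/10 .
\]

\begin{lem}\label{lem:laplace}
There is an absolute $\theta_0>0$ with the following property. Let $f\in\mathcal F$. Then $|L_J(f)|\le(CJ)^J$ for all $J\ge1$. Further, suppose that $\lambda>0$ and
\[
Y=\sqrt{\frac{b\lambda}{2\pi}}\int_{-\theta_0}^{\theta_0}e^{\lambda f(i\theta)}d\theta+O(e^{-c\lambda}),\qquad \log Y=O(1+1/\lambda),
\]
where the logarithm is the principal one. Then, for all $J\ge1$,
\[
\Bigl|\log Y-\sum_{j=1}^{J-1}L_j(f)\lambda^{-j}\Bigr|\le(CJ/\lambda)^J.
\]
\end{lem}

\begin{proof}
Put $\eta(\theta)=\theta\,(-2f(i\theta)/\theta^2)^{1/2}$. For a small absolute $\theta_0$ we have $|\eta'-1|\le1/4$ on $|\theta|\le4\theta_0$. So $\eta$ has a holomorphic inverse $\theta(\eta)$ on $|\eta|<3\theta_0$, with $|\theta'|\le4/3$. The integral becomes $\int e^{-\lambda\eta^2/2}\theta'(\eta)\,d\eta$, taken from $\eta(-\theta_0)$ to $\eta(\theta_0)$. These endpoints lie within $\theta_0/4$ of $\mp\theta_0$, and $\Re\eta^2\ge\theta_0^2/2$ on the connecting segments. We may therefore integrate over $[-\theta_0,\theta_0]$, changing $Y$ by $O(e^{-c\lambda})$.

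Write $\sqrt b\,\theta'(\eta)=\sum_md_m\eta^m$. Then $d_0=1$ and $|d_m|\le C^m$. Lagrange inversion gives $(2j-1)!!\,d_{2j}=A_j(f)$. Extend $\sqrt b\,\theta'(\eta)$ by zero outside $[-\theta_0,\theta_0]$. On the whole real line it then differs from $\sum_{m<2J}d_m\eta^m$ by at most $(C|\eta|)^{2J}$. Integrate against the Gaussian, and use $e^{-c\lambda}\le(J/c\lambda)^J$. With $A_0=1$ and an absolute constant $C_1$, we get
\begin{equation}\label{eq:add}
|A_J|\le(C_1J)^J,\qquad\Bigl|Y-\sum_{j=0}^{J-1}A_j\lambda^{-j}\Bigr|\le(C_1J/\lambda)^J\qquad(J\ge1).
\end{equation}

Let $Q(h)=\sum_{j=0}^JA_jh^j$. On $|h|\le1/(4C_1J)$ we have $|Q-1|\le1/3$, so $|\log Q|\le1$. Cauchy's estimate gives $|L_j|\le(4C_1J)^j$ for $j\le J$, which includes the first claim.

Put $x=8C_1J/\lambda$. If $x\le1$, then Cauchy's estimate also gives
\[
\Bigl|\log Q(1/\lambda)-\sum_{j=1}^{J-1}L_j\lambda^{-j}\Bigr|\le2(x/2)^J,
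\]
while $|Y-Q(1/\lambda)|\le2(x/8)^J\le1/4$ by \eqref{eq:add}. The second claim follows in this case. If $x>1$, it follows from $\log Y=O(x)$ and $\sum_{j<J}|L_j|\lambda^{-j}\le x^J$.
\end{proof}

\begin{lem}\label{lem:saddle}
For all $J\ge1$, both $|L_J(K)|$ and $|F-\sum_{j=1}^{J-1}L_j(K)|$ are at most $(CJ/U)^J$. Moreover, $E_j=L_j(K)-L_j(K^*)$.
\end{lem}

\begin{proof}
The third derivative of $\log(q+pe^z)$ is $pq\,e^z(q-pe^z)/(q+pe^z)^3$. For $|z|<1/4$ we have $|e^z-1|<0.285$, so its modulus is at most $6pq$. Hence $K/U\in\mathcal F$, with $b=1$.

Since $|q+pe^{i\theta}|^2=1-2pq(1-\cos\theta)$, the integrand in \eqref{eq:I} has modulus at most $e^{-U(1-\cos\theta)}$. So $F\le C$, and the range $|\theta|>\theta_0$ contributes $O(e^{-cU})$ to $e^F$.

By a theorem of Darroch~\cite{D}, if the mean of a sum of independent Bernoulli variables is an integer, then it is the mode. Chebyshev's inequality therefore gives $I\ge\frac34(4\sqrt U+1)^{-1}$. Thus $F=O(1+1/U)$, and lemma~\ref{lem:laplace} applies with $\lambda=U$ and $Y=e^F$.

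For the last claim, apply the expansion just proved to $(1+x)^{mn}$ at the index $mr$, and let $m\to\infty$. Comparison with Stirling's series gives
\[
L_j(K^*)=\frac{B_{j+1}}{j(j+1)}\,(n^{-j}-r^{-j}-s^{-j}).\qedhere
\]
\end{proof}

\section{A uniform asymptotic}\label{sec:uniform}

We now compare $X$ with a Poisson variable of the same mean. Put $H=e^z-1$ and $\sigma_l=S_{l+1}/(s\rho^l)$. Then $1\ge\sigma_1\ge\sigma_2\ge\cdots>0$, and $\sigma_1^2\le\sigma_2$ by the Cauchy--Schwarz inequality. For complex $\tau$, define
\[
f_\tau(z)=e^z-1-z+\sum_{l\ge1}\frac{(-\tau)^l\sigma_l}{l+1}H^{l+1}.
\]
Expanding $\log(1+p_iH)$ shows that $K=sf_\rho$ near $z=0$. For $|\tau|\le1/10$ we have $f_\tau\in\mathcal F$, with $b=1-\tau\sigma_1$. For integers $m\ge1$, let
\[
\Phi_m(\tau)=\sqrt{\frac{m(1-\tau\sigma_1)}{2\pi}}\int_{-\pi}^\pi e^{mf_\tau(i\theta)}d\theta,\qquad
T_{m,J}(\tau)=\log\Phi_m(\tau)-\sum_{j=1}^{J-1}L_j(f_\tau)m^{-j}.
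\]
The number $T_{s,J}(0)$ depends only on $s$ and $J$. We shall estimate
\[
R_J=F-\sum_{j=1}^{J-1}L_j(K)-T_{s,J}(0).
\]

\begin{lem}\label{lem:poisson}
For all $J\ge1$, the function $L_J(f_\tau)-L_J(f_0)$ vanishes to order at least $J+1$ at $\tau=0$, and
\[
|R_J|\le\rho^{J+1}(CJ/U)^J.
\]
\end{lem}

\begin{proof}
For $z=i\theta$ we have $|H|^2=2(1-\cos\theta)\le4$. Hence $\Re f_\tau(i\theta)\le-\frac78(1-\cos\theta)$ for $|\tau|\le1/10$, and so $|\Phi_m(\tau)|\le C$ there. Also
\[
\Phi_m(0)=\sqrt{2\pi m}\,e^{-m}m^m/m!\in[e^{-1/12},1].
\]
By Cauchy's estimate, there is an absolute $\tau_0\in(0,1/10)$ such that $|\Phi_m(\tau)-1|\le1/2$ for all $m$ and all $|\tau|\le\tau_0$. On this disc $T_{m,J}$ is holomorphic, and lemma~\ref{lem:laplace} gives
\begin{equation}\label{eq:T}
|T_{m,J}(\tau)|\le(CJ/m)^J.
\end{equation}

Next we compute the Taylor coefficients in $\tau$. Put $h=1/m$. The explicit Poisson probabilities give
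\[
\frac{\int_{-\pi}^\pi(e^{i\theta}-1)^le^{mf_0(i\theta)}d\theta}{\int_{-\pi}^\pi e^{mf_0(i\theta)}d\theta}
=\sum_{j=0}^l(-1)^{l-j}\binom lj\prod_{\nu=0}^{j-1}(1-\nu h)=:\chi_l(h).
\]
For $l\ge2$ this is a polynomial with leading term $(l-1)!\,(-h)^{l-1}$.

For $d\ge1$, the coefficient of $\tau^d$ in $e^{m(f_\tau-f_0)}$ is a linear combination of the terms $m^\nu H^{d+\nu}$, $1\le\nu\le d$. Such a term contributes $h^{-\nu}\chi_{d+\nu}(h)$, which contains no power of $h$ above $h^{d-1}$. Consider the power series in $\tau$ with constant term zero whose $d$th coefficient is a Laurent polynomial in $h$ with no power above $h^{d-1}$. They are closed under sums and products, and they include $\log(1-\tau\sigma_1)$. Consequently
\[
[\tau^d]\log\Phi_m(\tau)=G_d(1/m)\qquad(d\ge1),
\]
where $G_d(h)$ is a Laurent polynomial, independent of $m$, with no power above $h^{d-1}$.

On the other hand, \eqref{eq:T} and Cauchy's estimate show, for every $J$, that
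\[
G_d(1/m)=\sum_{j=1}^{J-1}m^{-j}[\tau^d]L_j(f_\tau)+O_{d,J}(m^{-J})\qquad(m\to\infty).
\]
Asymptotic expansions are unique, so
\begin{equation}\label{eq:G}
G_d(h)=\sum_{j=1}^{d-1}h^j\,[\tau^d]L_j(f_\tau),\qquad\text{and}\qquad[\tau^d]L_j(f_\tau)=0\quad\text{for }1\le d\le j.
\end{equation}
This proves the first claim. It also shows that $[\tau^d]T_{m,J}=0$ for $1\le d\le J$ and \emph{every} $m\ge1$.

If $\rho\le\tau_0$, then $e^F=\Phi_s(\rho)$. Schwarz's lemma and \eqref{eq:T} give
\[
|R_J|=|T_{s,J}(\rho)-T_{s,J}(0)|\le2(\rho/\tau_0)^{J+1}(CJ/s)^J,
\]
which suffices since $U\le s$. If $\rho>\tau_0$, the bound follows directly from lemma~\ref{lem:saddle} and \eqref{eq:T}.
\end{proof}

For $P_k$, lemma~\ref{lem:poisson} only gives an error $O(1/k)$ when $J=1$. The next lemma gains the remaining power of $k$.

\begin{lem}\label{lem:term}
For all $J\ge1$,
\[
|L_J(K)-L_J(sf_0)|\le(CJ)^J\,S_3\,\rho^{J-1}U^{-J-1}.
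\]
\end{lem}

\begin{proof}
Let $\tau_1=\min(1,1/(10\sqrt{\sigma_2}))$, so that $\tau_1\ge1/10$. For $0<|\tau|\le\tau_1$, write $f_\tau=f_0-\tau\sigma_1H^2/2+\gamma$. On $|z|<1/4$ we have
\[
|\gamma(z)|\le\frac{|\tau|^2\sigma_2|H|^3}{3(1-|H|)}\le|\tau|^2\sigma_2|z|^3.
\]
Since $\sigma_1\le\sqrt{\sigma_2}$, the function $f_0-\xi\tau\sigma_1H^2/2+\xi^2\gamma$ lies in $\mathcal F$ whenever $|\xi|\le1/(10|\tau|\sqrt{\sigma_2})$. On this disc its $L_J$ is holomorphic in $\xi$ and bounded by $(CJ)^J$. The derivative at $\xi=0$ is $\tau$ times $[\tau^1]L_J(f_\tau)$, which is zero by \eqref{eq:G}. Schwarz's lemma, applied at $\xi=1$, gives
\begin{equation}\label{eq:sig}
|L_J(f_\tau)-L_J(f_0)|\le(CJ)^J\sigma_2\qquad(|\tau|\le\tau_1).
\end{equation}

Suppose that $\rho\le\tau_1$. The function in \eqref{eq:sig} vanishes to order $J+1$ at $\tau=0$. A second use of Schwarz's lemma bounds its value at $\tau=\rho$ by
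\[
(CJ)^J\sigma_2\rho^{J+1}=(CJ)^J\rho^{J-1}S_3/s .
\]
Multiplying by $s^{-J}$ proves the claim.

If $\rho>\tau_1$, then $\rho>1/10$ and $S_3/U\ge S_3/s=\rho^2\sigma_2>1/100$. In this case the bound $(CJ/U)^J$ for each of the two terms is enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
We have $R_J=R_{J+1}+L_J(K)-L_J(sf_0)$. Apply lemma~\ref{lem:poisson} to $R_{J+1}$ and lemma~\ref{lem:term} to the rest. Since $\rho^3\le S_3$ and $(J+1)^{J+1}\le(4J)^J$, we obtain
\[
|R_J|\le(CJ)^JS_3\,\rho^{J-1}U^{-J-1}.
\]
By convexity, $\rho^*\le\rho$, $S_3^*\le S_3$ and $U^*\ge U$. So $R_J^*$ satisfies the same bound. By \eqref{eq:FF} and lemma~\ref{lem:saddle}, the quantity to be estimated is $R_J-R_J^*$. The last assertion follows on reversing $P$.
\end{proof}

\begin{lem}\label{lem:sizes}
Suppose that $n\asymp k^2$, that $1\ll z_i\ll k$, and that $\#\{i:z_i\le x\}\ll x^2$ for $x>0$. If $u\le k$, then
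\[
r\asymp k^2,\quad s\asymp U\asymp uk,\quad\rho\ll u,\quad S_3\ll u^2\min(u,1),\quad\delta\asymp\min(u,1)/k^2.
\]
If $u\ge k$, then
\[
s\asymp k^2,\quad r\asymp U\asymp k^3/u,\quad\max_iq_i\ll k/u,\quad\sum_iq_i^3\ll k^5/u^3,\quad\delta\asymp1/(ku).
\]
\end{lem}

\begin{proof}
At least half of the $z_i$ are $\asymp k$. This gives all the lower bounds for $r$, $s$ and $U$. Partial summation gives $\sum_i1/z_i\ll k$ and
\[
S_3\ll u^3\int_c^\infty\frac{x^2\,dx}{(u+x)^4}\ll\frac{u^3}{1+u}.
\]
The other bounds follow from $p_i\le u/z_i$, $q_i\le z_i/u$ and $U\le\min(r,s)$.
\end{proof}

The zeros of $P_k$ satisfy these hypotheses. For $u\le k$ the lemma gives $S_3/U^2\ll\delta$ and $\rho/U\ll1/k$. For $u\ge k$ it gives the same bounds for the $q_i$. So Theorem~\ref{thm:3} implies \eqref{eq:exp}, and the case $J=1$ gives $\varepsilon_r(k)=O(\delta)=O(k^{-2})$. The choice $J=\max(1,\lfloor k/(eC)\rfloor)$ gives the error $O(e^{-ck})$.

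The $k$th moments of $\det(I-A)$ over $USp(2N)$ and $SO(2N)$ are constant multiples of
\[
\prod_{1\le i\le j\le k}\Bigl(N+\frac{i+j}2\Bigr)\qquad\text{and}\qquad\prod_{0\le i<j\le k-1}\Bigl(N+\frac{i+j}2\Bigr),
\]
respectively \cite{KS2,CFKRS}. Lemma~\ref{lem:sizes} applies to both, so \eqref{eq:exp} holds for them as well, for $0<r<n$.

\section{A more precise asymptotic for the error}

From now on $P=P_k$. By \eqref{eq:exp} with $J=1$ and $J=2$,
\begin{equation}\label{eq:epsE}
\varepsilon_r(k)=E_1+O(\delta/k).
\end{equation}
From \eqref{eq:AL}, $L_1(K)=\kappa_4/(8U^2)-5\kappa_3^2/(24U^3)$, where $\kappa_3=\sum_ip_iq_i(1-2p_i)$ and $\kappa_4=\sum_ip_iq_i(1-6p_iq_i)$.

Let $\av\cdot$ denote the average over $i$, and put
\[
w=pq,\quad m_j=\av{p^j},\quad W=\av w,\quad v=m_2-m_1^2,\quad W_0=m_1(1-m_1)=W+v,
\]
\[
V=\min_y\av{w(p-y)^2}=\av{wp^2}-\frac{\av{wp}^2}W,\qquad\Theta=\av{w-w^2}-W^2\Bigl(\frac1{W_0}-1\Bigr).
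\]
Substituting in \eqref{eq:E}, and using $wp=wp^2+w^2$, we find that $nE_1=\Psi$, where
\begin{equation}\label{eq:Psi}
12W^2\Psi=10V-\Theta=8m_3-9m_4-\frac{10(m_2-m_3)^2}W+m_2(2m_1-m_2)+\frac{v^2}{W_0}.
\end{equation}
Equivalently,
\begin{equation}\label{eq:E1}
12U^2E_1=8S_3-9S_4-\frac{10(S_2-S_3)^2}U+\frac{S_2(2s-S_2)}n+\frac{(S_2-s^2/n)^2}{rs/n}.
\end{equation}

The empirical distribution of the $z_i/k$ tends to the density $\omega(x)=\min(x,2-x)$ on $[0,2]$. For $t>0$, let $\psi(t)$ be the value of $\Psi$ when $p=t/(t+x)$ and $\av\cdot$ is the average against $\omega$. For this average, $\av{G''(t+x)}=G(t+2)-2G(t+1)+G(t)$ for any smooth $G$. With $D=(t+1)(t+2)$, this gives
\begin{align*}
h&:=\av{(t+x)^{-2}}=\log\frac{(t+1)^2}{t(t+2)},&g&:=\av{(t+x)^{-1}}=2\log\frac{t+2}{t+1}-th,\\
\ell&:=\av{x(t+x)^{-2}}=g-th,&\beta&:=\av{x(t+x)^{-3}}=h-1/D.
\end{align*}
Also $m_3=t^2/D$, $m_4=t^2(3t^2+6t+2)/(3D^2)$ and $W=t\ell$. Hence
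\begin{equation}\label{eq:psi}
12\ell^2\psi(t)=\frac{10+6t-t^2}{D^2}-\frac{10t\beta^2}\ell+th(g+\ell)+\frac{t(h-g^2)^2}{g(1-tg)}.
\end{equation}

\begin{lem}\label{lem:phi}
The function $\phi$ is continuous and positive on $(0,\infty)$, and $\phi(u)\asymp\min(u,1)$. It tends to $5/24$ as $u\to\infty$, and it attains a maximum greater than $5/24$.
\end{lem}

\begin{proof}
As $u\to0$ we have $\phi(u)\sim\pi^2u/9$. For $u\le8$, no term of the series is negative. In general $\phi(u)=u^{-1}\sum_{j\ge1}f(j/u)$, where $f(x)=x(8x-1)/(12(1+x)^4)$. On $[0,\infty)$ this function has integral $5/24$ and total variation at most $(1+27/128)/12<1$. So $\phi(u)\ge5/24-1/u>0$ for $u\ge8$. Finally, $f(0)=0$ and $f'(0)=-1/12$, so the Euler--Maclaurin formula gives $\phi(u)=5/24+1/(144u^2)+O(u^{-4})$.
\end{proof}

\begin{lem}\label{lem:E1}
As $k\to\infty$:
\begin{enumerate}
\item[(i)] if $u/k\to0$, then $s\sim auk$ and $k^2E_1\sim\phi(u)/a^2$;
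\item[(ii)] if $u/k\to t\in(0,\infty)$, then $k^2E_1\to\psi(t)$;
\item[(iii)] if $u/k\to\infty$, then $E_1\sim r/(16k^4)$.
\end{enumerate}
If $u$ stays in a fixed compact subset of $(0,\infty)$, then, with an implied constant depending on that subset,
\begin{equation}\label{eq:second}
k^2E_1=\frac{\phi(u)}{a^2}-\frac{3u\log^2k}{4a^3k}+O\Bigl(\frac{\log k}k\Bigr).
\end{equation}
\end{lem}

\begin{proof}
(i) Put $\Lambda=\log(k/(1+u))$, which tends to infinity. We have $\sum_i1/z_i=2k\sum_{k<j\le2k}1/j=ak+O(1)$. Both $S_2$ and $u\sum_i1/z_i-s$ lie between $0$ and $u^2\sum_{j\le2k}(u+j)^{-1}\ll u^2\Lambda$. Also $s-S_2=U\le rs/n\le s$. So each of $s$, $U$ and $rs/n$ equals
\[
auk\,\bigl[1+O((1+u)\Lambda/k)\bigr].
\]
Replacing the multiplicity of $-j$ by $j$ for all $j\ge1$ changes $S_3$ and $S_4$ by $O(u^3/k)$. Hence
\[
8S_3-9S_4=12u^2\phi(u)+O(u^3/k).
\]
Since $S_3\le S_2$ and $s^2/n\le S_2$, the other terms of \eqref{eq:E1} are $O(u^3\Lambda^2/k)$. Now $(1+u)\Lambda^2/k\to0$ and $\phi(u)\asymp u/(1+u)$, so (i) follows.

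If $u\asymp1$, then $S_2=u^2\log k+O(1)$, while $S_3$ and $s^2/n$ are bounded. The last three terms of \eqref{eq:E1} then add up to $-9u^3\log^2k/(ak)+O(\log k/k)$. This gives \eqref{eq:second}.

(ii) This follows from \eqref{eq:Psi} and the convergence of the empirical distribution.

(iii) Use \eqref{eq:E1} for the reversed polynomial. We have $U\sim r\sim k^3/u$ and $\sum_iq_i^j\sim k^2(k/u)^j\av{x^j}$. The first three moments of $\omega$ are $1$, $7/6$ and $3/2$. Therefore
\[
12U^2E_1\sim\frac{k^5}{u^3}\Bigl(12-\frac{490}{36}+\frac73+\frac1{36}\Bigr)=\frac{3k^5}{4u^3},
\]
and $E_1\sim1/(16ku)\sim r/(16k^4)$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:2}]
It remains to prove \eqref{eq:opt}. Fix $J$ and let $s=1$. Then $\delta=k^{-3}$ and $\rho\sim u\sim1/(ak)$. It follows that
\[
S_2\ll k^{-2}\log k,\qquad S_l\sim\zeta(l-1)(ak)^{-l}\quad\text{for fixed }l\ge3.
\]
By \eqref{eq:exp}, $\mathcal E_J=E_J+O_J(k^{-J-3})$. By lemma~\ref{lem:term}, $L_J(K^*)-L_J(f_0)=O_J(k^{-2J-2})$. By \eqref{eq:G}, \eqref{eq:sig} and Cauchy's estimate,
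\[
L_J(K)-L_J(f_0)=\rho^{J+1}[h^J]G_{J+1}(h)+O_J(\sigma_2\rho^{J+2}),
\]
and $\sigma_2\rho^{J+2}=S_3\rho^J\ll_Jk^{-J-3}$.

The coefficient $[h^J]G_{J+1}$ is a fixed polynomial in the $\sigma_l$. It is homogeneous of weight $J+1$ when $\sigma_l$ has weight $l$. Since $\rho^l\sigma_l=S_{l+1}$, its nonlinear monomials contribute $O_J(k^{-J-3}\log^{J+1}k)$. Its linear term comes from $(-1)^{J+1}\sigma_{J+1}\chi_{J+2}(h)/((J+2)h)$, and so equals $(J+1)!\,\sigma_{J+1}/(J+2)$. Thus $\mathcal E_J\sim(J+1)!\,S_{J+2}/(J+2)$, which is \eqref{eq:opt}.
\end{proof}

\section{The maximal error}\label{sec:max}

To finish the proof of Theorem~\ref{thm:1}, we show that $\psi$ is positive and stays below $C_*$. In this section $\av\cdot$ is the average against $\omega$, and $p=t/(t+x)$. The variable $y\in(0,1)$ denotes a centre, to be chosen.

Since $\ell'=-2\beta$ and $\beta'=-3\av{x(t+x)^{-4}}$, the Cauchy--Schwarz inequality gives $(\ell/\beta)'\ge1$. So $\beta/\ell$ decreases, and
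\[
x_0:=\frac\ell\beta-t=\frac{\av{x^2(t+x)^{-3}}}{\av{x(t+x)^{-3}}}
\]
increases, with limit $7/6$. The functions $g$, $h$ and $\ell$ decrease, and $\ell\le g\le a$. We use the following values, obtained from the closed forms above:
\[
\begin{array}{c|cccc}
t&h&g&\ell&\beta\\\hline
1/20&2.375\ldots&1.219\ldots&1.1005\ldots&1.9108\ldots\\
1/10&1.751\ldots&1.118\ldots&0.9430\ldots&1.3183\ldots
\end{array}
\]

\begin{lem}\label{lem:pos}
We have $\psi(t)>0$ for all $t>0$.
\end{lem}

\begin{proof}
First let $t\le1/20$. Then $D\le2.1525$, so the first term of \eqref{eq:psi} exceeds $2$. Also
\[
\beta\le\log\frac{1.1025}{2t}-0.464\le\log\frac{0.35}t,
\]
so $t\beta^2\le0.35\cdot4/e^2<0.19$. Since $\ell>1.1$, the second term exceeds $-2$. The other two terms are nonnegative.

Now let $t\ge1/20$, so that $1/2<x_0\le7/6$. The function
\[
\Bigl(\frac1{W_0}-1\Bigr)^{-1}=\frac1{3/4+(m_1-1/2)^2}-1
\]
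is positive and concave for $0<m_1<1$. Hence $W^2(1/W_0-1)$ is jointly convex in $(W,m_1)$. Put $w_y=y(1-y)$. The tangent plane at $(w_y,y)$ gives
\[
W^2(1/W_0-1)\ge w_y-w_y^2+2(1-w_y)(W-w_y)-(1-2y)(m_1-y).
\]
Write $d=p-y$, so that $w-w_y=(1-2y)d-d^2$. Substituting in the definition of $\Theta$, we obtain
\[
\Theta\le\av{d^2\,(1-(1-2y-d)^2)}=\av{d^2(2w+2w_y+d^2)}.
\]
Choose $y=\av{wp}/W=t/(t+x_0)$. Then $V=\av{wd^2}$, and so
\begin{equation}\label{eq:low}
12W^2\psi\ge\av{d^2(8w-2w_y-d^2)}.
\end{equation}

For $x_0\le x\le2$ we have $x\le4x_0$, so $y/4\le p\le y$. The expression $8w-2w_y-d^2$ is concave in $p$. It equals $15y^2/16$ at $p=y/4$, and $6w_y$ at $p=y$. So this range makes a positive contribution to \eqref{eq:low}.

For $x\le x_0$ we have $5x/7\le\omega(x)\le x$, and $x\,|dx|=t^2qp^{-3}|dp|$. Since $8\cdot5/7>5$, this range contributes at least
\[
t^2\int_y^1d^2\,(5w-2w_y-d^2)\,q\,p^{-3}\,dp .
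\]
The factor in parentheses changes sign once, from positive to negative, at some $p_1$. Replacing $p^{-3}$ by $p_1^{-3}$ therefore decreases the integral. With $p=y+(1-y)\xi$, the integral that remains is
\[
(1-y)^5\int_0^1\xi^2(1-\xi)\bigl[5(y+(1-y)\xi)(1-\xi)-2y-(1-y)\xi^2\bigr]d\xi=\frac{(1-y)^6}{20}>0.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:up}
We have $\psi(t)\le5/(24a^2)$ for all $t>0$.
\end{lem}

\begin{proof}
First let $t\le1/10$. Then $h\ge1.75$, $g\ge1$, $\beta/\ell\ge1.39$ and $\beta\ge h-1/2$. The first term of \eqref{eq:psi} is at most $5/2-5t$, because
\[
(5/2-5t)D^2-(10+6t-t^2)=t\,(4-26.5t-50t^2-27.5t^3-5t^4)>0.
\]
The third term is at most $2ath\le2.78th$. Since $0\le h-g^2\le h-1\le\beta$ and $g(1-tg)=W_0/t\ge\ell$, the second and fourth terms add up to at most
\[
-t(\beta/\ell)(10\beta-h+1)\le-1.39\,t\,(9h-4).
\]
Thus $12\ell^2\psi\le5/2+t(0.56-9.73h)$. On the other hand, $a-\ell\le t(1+2h)$, so
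\[
\frac{5\ell^2}{2a^2}\ge\frac52-\frac5a(a-\ell)\ge\frac52-3.61\,t(1+2h).
\]
The second bound exceeds the first by $t(2.51h-4.17)>0$. This proves the lemma for $t\le1/10$.

Now let $t\ge1/10$. We first show that $\Theta\ge2V$. Put $\mu_j=\av{(p-m_1)^j}$ and $\nu=\av{w(p-m_1)}=(1-2m_1)v-\mu_3$. Expanding $w$ about $m_1$ gives
\begin{align*}
V&=W_0v+(1-2m_1)\mu_3-\mu_4-\nu^2/W,\\
\Theta&=4W_0v+2(1-2m_1)\mu_3-\mu_4+v^2-v^2/W_0.
\end{align*}
Using $(1-2m_1)^2=1-4W_0$, we get
\[
\Theta-2V=2Wv+(\mu_4-v^2)+\frac{2\nu^2}W-\frac{(\nu+\mu_3)^2}{W+v}.
\]
By Cauchy--Schwarz, the last fraction is at most $\nu^2/W+\mu_3^2/v$, and $\mu_3^2\le v(\mu_4-v^2)$. So $\Theta\ge2V$, and hence $\psi\le2V/(3W^2)$.

Put $y=t/(t+1)=\sigma^2$, so that $0.3<\sigma<1$. The range $x\le1$ corresponds to $y\le p\le1$, where $w\,\omega(x)\,|dx|=t^2(q/p)^2|dp|$. Its contribution to $\av{w(p-y)^2}$ is therefore $t^2\int_y^1(1+y-p-y/p)^2dp$.

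The function $1+y-p-y/p$ is nonnegative on $[y,1]$, with maximum $m=(1-\sigma)^2$. For $0\le\eta\le m$, it exceeds $m-\eta$ on an interval of length $\sqrt{\eta(4\sigma+\eta)}\le(1+\sigma)\sqrt\eta$. So the integral is at most
\[
(1+\sigma)\int_0^m2(m-\eta)\sqrt\eta\,d\eta=\tfrac8{15}(1+\sigma)(1-\sigma)^5.
\]
For $x\ge1$ we have $w(p-y)^2\le t^2y(1-y)^5x(x-1)^2$, and $\int_1^2(2-x)x(x-1)^2dx=2/15$. Hence
\begin{equation}\label{eq:V}
V\le t^2\Bigl[\tfrac8{15}(1+\sigma)(1-\sigma)^5+\tfrac2{15}\sigma^2(1-\sigma^2)^5\Bigr].
\end{equation}

The range $x\le1$ contributes $t^2(\sigma^{-2}-\sigma^2+4\log\sigma)$ to $W$. We have
\[
\sigma^{-2}-\sigma^2+4\log\sigma\ge(\sigma^{-1}-\sigma)^2(1-\sigma)(1-\sigma/3),
\]
since the difference vanishes at $\sigma=1$ and has derivative $-\frac43(1+\sigma)(1-\sigma)^4/\sigma^2$. For $x\ge1$ we have $w\ge t(1-y)^2/x$, and $\int_1^2(2-x)\,dx/x=a-1$. Since $a>4/3$,
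\begin{equation}\label{eq:W}
W\ge t(1-y)^2\Bigl[\frac{1-\sigma/3}{1+\sigma}+a-1\Bigr]\ge at(1-\sigma)^2(1+\sigma).
\end{equation}
Combining \eqref{eq:V} and \eqref{eq:W} with $(1-\sigma)(1+\sigma)^3\le27/16$, we obtain
\[
\frac{a^2V}{W^2}\le\frac8{15}\cdot\frac{1-\sigma}{1+\sigma}+\frac9{40}\sigma^2.
\]
The right side is convex, and it is less than $5/16$ at both $\sigma=0.3$ and $\sigma=1$. Thus $\psi\le\frac23\cdot5/(16a^2)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
The bound $O(k^{-2})$ was proved in section~\ref{sec:uniform}. Every sequence of pairs $(k,r)$ with $k\to\infty$ has a subsequence in one of the three cases of lemma~\ref{lem:E1}. By lemma~\ref{lem:sizes}, cases (i) and (iii) are equivalent to $s=o(k^2)$ and $r=o(k^2)$, respectively. By lemmas~\ref{lem:sizes}--\ref{lem:pos}, the ratio $E_1/\delta$ is eventually bounded below by a positive number along each such subsequence. It follows that $E_1\ge c\delta$ for all large $k$ and all $r$. Together with \eqref{eq:epsE}, this gives $\varepsilon_r(k)\asymp\delta$, the positivity of $\varepsilon_r(k)$, and \eqref{eq:three}.

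Suppose that $k^2\varepsilon_r(k)\ge C_*$ along a sequence with $k\to\infty$. By lemma~\ref{lem:phi}, $C_*>5/(24a^2)$. So \eqref{eq:three} and lemmas~\ref{lem:phi} and~\ref{lem:up} rule out subsequences with $u\to0$ or $u\to\infty$. Hence $u$ stays in a compact subset of $(0,\infty)$. But then \eqref{eq:second} and \eqref{eq:epsE} give $k^2\varepsilon_r(k)<C_*$ for large $k$, a contradiction.

Finally, let $\phi$ attain its maximum at $u_*$, and take $s=\lfloor au_*k\rfloor$. Then $u\to u_*$ by lemma~\ref{lem:E1}(i), and so $k^2\varepsilon_r(k)\to C_*$.
\end{proof}

\section{Numerical verifications}

Nothing in this section is used in the proofs. In terms of the Hurwitz zeta function,
\[
12\phi(u)=8u\,\zeta(2,u+1)-17u^2\zeta(3,u+1)+9u^3\zeta(4,u+1).
\]
This gives the following values.
\[
\begin{array}{c|cccccc}
u&1&1.5&2&2.5&3&\infty\\\hline
\phi(u)&0.20545&0.20837&0.20886&0.20888&0.20881&0.20833
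\end{array}
\]
They indicate a maximum near $u=2.3$, and the value $C_*\approx0.1087$ quoted above.

Lemma 5 of \cite{HR} gives the main term in two forms. One is $M_r(k)$, and the other is smaller by the Stirling factor $1+1/(12k^2)+O(k^{-4})$. By Theorem~\ref{thm:1}, both have relative error $O(k^{-2})$. The ratios tabulated for $k=7$ in \cite[Table 1]{HR} range from $1.00173$ to $1.00261$, and appear to refer to the smaller form. Removing the Stirling factor leaves $0<49\,\varepsilon_r(7)<0.05$ for all $0<r<49$. This is consistent with \eqref{eq:sharp}, and with the slow approach to $C_*$ from below shown by \eqref{eq:second}.

\end{document}
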